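\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,eucal,enumerate,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fadj}{\mathfrak{adj}}
\newcommand{\fmnd}{\mathfrak{mnd}}
\newcommand{\CatI}{\mathrm{Cat}_{\infty}}
\newcommand{\CATI}{\mathrm{CAT}_{\infty}}
\newcommand{\CatIT}{\mathrm{Cat}_{(\infty,2)}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\ADJ}{\mathrm{ADJ}}
\newcommand{\MND}{\mathrm{MND}}
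\newcommand{\AR}{\mathrm{AR}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\colax}{\mathrm{colax}}
\newcommand{\radj}{\mathrm{radj}}
\newcommand{\ladj}{\mathrm{ladj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\twop}{\text{2-op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\newcommand{\itcat}{$(\infty,2)$-category}
\newcommand{\itcats}{$(\infty,2)$-categories}

\title[Lax morphisms of adjunctions and monads via arrows]
{Lax morphisms of adjunctions and monads\\ via arrow $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Haugseng's theorem that lax morphisms of
  adjunctions in an arbitrary $(\infty,2)$-category are commutative
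  squares of right adjoints. The only calculation with adjoints concerns
  a single square in a homotopy 2-category; applying it twice accounts
  for all the higher coherence. We then deduce the companion theorem for
  monads, in every $(\infty,2)$-category with Eilenberg--Moore objects,
  without using the work of Zaganidis.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
There are two natural candidates for the morphisms between adjunctions
in an \itcat{} $\cX$:
\begin{enumerate}[(A)]
\item An adjunction is a functor $\fadj \to \cX$ out of the walking
  adjunction, so we can take lax transformations of such functors. This
  gives an \itcat{} $\ADJ(\cX)_{\lax}$.
\item An adjunction is determined by its right adjoint, so we can take
  commutative squares between right adjoints. This gives a full
  sub-\itcat{} $\FUN(C_1,\cX)_{\radj}$ of the \itcat{} of arrows in $\cX$.
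\end{enumerate}
Riehl and Verity~\cite{RVadj} proved that (A) and (B) have the same space
of objects. The main theorem of Haugseng's paper \cite{Hau} is that they
agree in all dimensions:

\begin{thm}[{\cite[Theorem 1.1]{Hau}}]\label{thm:main}
  Let $\cX$ be any \itcat{}. Evaluation at the right adjoint is an
  equivalence
  \[ \ADJ(\cX)_{\lax} \isoto \FUN(C_1,\cX)_{\radj}. \]
\end{thm}

Our purpose is to give a simple proof. Like Haugseng, we start from the
Riehl--Verity theorem, which reduces the problem to recognizing the right
adjoints among colax transformations of functors $\cY \to \cX$, and
further to the cases where $\cY$ is the 1-cell $C_1$ or the 2-cell $C_2$.
The difficult case is $C_2$. In \cite{Hau} it is approached through mates
of four-dimensional cubes, and Abell\'an, Gagna and Haugseng
\cite[Remark 4.2.11]{AGH} point out that the argument is incomplete. They
prove the recognition theorem by developing straightening and a Yoneda
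embedding for lax transformations. Ruit \cite[Theorem 6.7]{Ruit} obtains
it from a theory of coherent companions in double \icats{}.

We use instead that $C_2$ is a retract of the Gray square
$C_1 \otimes C_1$. If $\AR(\cX)$ denotes the \itcat{} of arrows and colax
squares in $\cX$, then diagrams of shape $C_1 \otimes C_1$ form the
\itcat{} $\AR(\AR(\cX))$. So the case of $C_2$ follows from that of $C_1$,
applied once to $\cX$ and once to $\AR(\cX)$. For $C_1$, a unit and a
counit exist exactly when two equations hold in the homotopy 2-category
of $\cX$, and these say that a certain mate is a right and a left inverse.
The triangle identities require no work, since it is enough that the two
composites in them be invertible, and this is detected in $\cX$.

After fixing notation in \S\ref{sec:cat}, we prove what we need about Gray
products in \S\ref{sec:gray} and Theorem~\ref{thm:main} in
\S\ref{sec:adj}. Beyond the basic theory of \itcats{}, this takes two
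inputs: the Riehl--Verity theorem, and the Gray tensor product as a
monoidal structure.\footnote{Both are also among the starting points of
  \cite{Hau}; see Remark~\ref{rmk:assumption}.} No fibrations,
straightening or double \icats{} are involved, and no result of
\cite{Hau} is used. The sources of the individual ideas are listed in
Remark~\ref{rmk:credit}.

Haugseng combines Theorem~\ref{thm:main} with a statement about monads,
which he derives from the thesis of Zaganidis~\cite{Zag} when $\cX$ is
$\CATI$ or, more generally, comes from an $\infty$-cosmos
\cite[Theorem 1.2, Corollary 5.8]{Hau}. In \S\ref{sec:mnd}, which is not
needed for Theorem~\ref{thm:main}, we show that our calculation in
$\AR(\cX)$ also leads to a direct proof of this:

\begin{thm}\label{thm:mnd}
  Suppose every monad in the \itcat{} $\cX$ has an Eilenberg--Moore
  object. Then the restriction functor
  $\ADJ(\cX)_{\lax} \to \MND(\cX)_{\lax}$ admits a right adjoint, which
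  is an equivalence onto the full sub-\itcat{} of monadic adjunctions.
\end{thm}

Together the two theorems identify lax morphisms of monads with
commutative squares of monadic right adjoints, as Street~\cite{StrMnd} did
for 2-categories. The results of \cite{Hau} on icons and associative
algebras are a separate matter, and we do not revisit them.

\section{$(\infty,2)$-Categories}\label{sec:cat}
This section collects our notation and the standard facts we rely on.

\begin{notation}
  The \icats{} of \icats{} and of \itcats{} are $\CatI$ and $\CatIT$, and
  $\CATI$ is the \itcat{} of \icats{}; we enlarge the universe when
  necessary. Mapping \icats{} in $\cX$ are written $\cX(x,y)$. The \icat{}
  $\CatIT$ is cartesian closed, with internal Hom $\FUN(\cY,\cX)$, whose
  underlying \icat{} we call $\Fun(\cY,\cX)$.

  For an \icat{} $K$, let $\Sigma K$ have objects $0,1$ and $K$ as its only
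  non-trivial mapping \icat{}, from $0$ to $1$. The \emph{cells} are the
  point $C_0$, the arrow $C_1 = \Sigma[0]$, and $C_2 = \Sigma[1]$.
\end{notation}

\begin{remark}\label{rmk:facts}
  We use the following facts, for which see \cite{Rezk,LurG,GH}.
  \begin{enumerate}[(i)]
  \item $\CatIT$ is a full subcategory of $\Fun(\Delta^{\op},\CatI)$. A
    strict 2-category $Q$ whose only invertible cells are identities
    corresponds to
    \[ [n] \mapsto \coprod_{x_0,\dots,x_n} Q(x_0,x_1) \times \dots \times
      Q(x_{n-1},x_n). \]
  \item A functor $\Sigma K \to \cX$ amounts to objects $x,y$ and a functor
    $K \to \cX(x,y)$. The end-to-end pushout
    $\Sigma[k] \amalg_{C_0} \Sigma[l]$ is the strict 2-category $[2](k,l)$
    with objects $0,1,2$ and with $[k] \times [l]$ as its category of
    morphisms from $0$ to $2$.
  \item A class of \itcats{} that contains $C_2$ and is closed under
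    colimits contains every \itcat{}. Indeed, Joyal's category $\Theta_2$ is
    dense in $\CatIT$, its objects are colimits of cells, and each cell is a
    retract of $C_2$.
  \end{enumerate}
\end{remark}

\begin{remark}\label{rmk:zigzag}
  A morphism of $\cX$ is called a right adjoint if it is one in the homotopy
  2-category. We write $[f,g]$ for the set of 2-morphisms $f \to g$ there.
  Recall that $l \dashv u$ as soon as there are $\eta \colon \id \to ul$ and
  $\epsilon \colon lu \to \id$ for which $\epsilon l \circ l\eta$ and
  $u\epsilon \circ \eta u$ are \emph{invertible}. For then both composites
  of the usual maps $[lf,g] \rightleftarrows [f,ug]$ are bijections, hence
  so are the maps themselves, and $\eta$ is a unit.
\end{remark}

\section{The Gray Tensor Product}\label{sec:gray}
In this section we describe functors out of a Gray product of two
suspensions. This will tell us both which (co)lax transformations are
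natural transformations and what the mapping \icats{} of $\AR(\cX)$ are.

\begin{thm}[Maehara \cite{Mae}, Campion--Maehara \cite{CM}]\label{thm:gray}
  There is a monoidal structure $\otimes$ on $\CatIT$ with unit $C_0$ that
  preserves colimits in each variable and restricts on
  $\Theta_2 \times \Theta_2$ to Gray's tensor product \cite{Gray} of strict
  2-categories.
\end{thm}

\begin{remark}\label{rmk:assumption}
  We order the factors so that the 2-morphism of $C_1 \otimes C_1$ points
  from the path $00 \to 10 \to 11$ to the path $00 \to 01 \to 11$. Then
  $\otimes$ is the functor $\otimes^{\colax}$ of \cite[Assumption 3.5]{Hau},
  since both are extended by colimits from $\Theta_2$. Associativity is also
  a formal consequence of that assumption, whose third part identifies both
  bracketings of three objects of $\Theta_2$ with the strict product.
\end{remark}

\begin{defn}
  The \itcats{} of functors and (co)lax transformations are defined by
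  \[ \Map(\cY,\FUN(\cZ,\cX)_{\lax}) \simeq \Map(\cY \otimes \cZ,\cX)
    \simeq \Map(\cZ,\FUN(\cY,\cX)_{\colax}). \]
  A functor $\cY \otimes \cZ \to \cX$ is \emph{strong} if, for all
  $f \colon C_1 \to \cY$ and $g \colon C_1 \to \cZ$, its restriction along
  $f \otimes g$ inverts the 2-morphism of $C_1 \otimes C_1$. In particular,
  a (co)lax transformation is strong if its naturality 2-morphisms are
  invertible.
\end{defn}

Since the unit is terminal, there is a natural map
$\cY \otimes \cZ \to \cY \times \cZ$. For $K = [k]$ and $L = [l]$, the map
$\Sigma K \otimes \Sigma L \to \Sigma K \times \Sigma L$ is the projection
$Q_{[1]} \to Q_{[0]}$, where $Q_J$ is the strict 2-category with objects
$00,10,01,11$ and non-trivial mapping categories
\[ Q_J(0j,1j) = K, \qquad Q_J(i0,i1) = L, \qquad
  Q_J(00,11) = K \times L \times J. \]
Composition through $10$ and through $01$ includes $K \times L$ at the first
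and the last element of $J$, respectively.

\begin{lemma}\label{lem:square}
  For $J = [0]$ or $[1]$, the 2-category $Q_J$ is the colimit in $\CatIT$ of
  \[ [2](k,l) \leftarrow \Sigma(K \times L) \to \Sigma(K \times L \times J)
    \leftarrow \Sigma(K \times L) \to [2](l,k). \]
  Thus a functor $\Sigma K \otimes \Sigma L \to \cX$ consists of objects
  $X_{ij}$, functors $K \to \cX(X_{0j},X_{1j})$ and
  $L \to \cX(X_{i0},X_{i1})$, and a natural transformation $\theta$ of
  functors $K \times L \to \cX(X_{00},X_{11})$, from the composite through
  $X_{10}$ to that through $X_{01}$. The functors
  $\Sigma K \times \Sigma L \to \cX$ form the components of this space on
  which $\theta$ is invertible.
\end{lemma}
\begin{proof}
  The first, middle and last terms are the full subcategories of $Q_J$ on
  $\{00,10,11\}$, $\{00,11\}$ and $\{00,01,11\}$. By
  Remark~\ref{rmk:facts}(i) it is enough to obtain a colimit in each
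  simplicial degree, where the diagram splits as a coproduct over chains
  $x_0 \leq \dots \leq x_n$ in $[1] \times [1]$. A chain containing $10$
  occurs only in the first term, and one containing $01$ only in the last.
  For any other chain the two outer arrows are isomorphisms, and the colimit
  is the middle term. In each case we get the corresponding summand of
  $Q_J$. The remaining statements follow from Remark~\ref{rmk:facts}(ii).
\end{proof}

\begin{cor}\label{cor:strong}
  The map $\Map(\cY \times \cZ,\cX) \to \Map(\cY \otimes \cZ,\cX)$ is the
  inclusion of the components of strong functors.
\end{cor}
\begin{proof}
  By naturality the image consists of strong functors, so we must show that
  the fibre over a strong functor is contractible. For $\cY = \cZ = C_2$ this
  follows from Lemma~\ref{lem:square}. The property is stable under colimits
  in either variable, because both mapping spaces turn these into limits and
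  restrictions of strong functors are strong. Now apply
  Remark~\ref{rmk:facts}(iii) in each variable in turn.
\end{proof}

\begin{notation}
  Put $\AR(\cX) := \FUN(C_1,\cX)_{\colax}$, and let
  $\ev_0,\ev_1 \colon \AR(\cX) \to \cX$ be the source and target functors.
\end{notation}

\begin{cor}\label{cor:hom}
  For $a \colon A_0 \to A_1$ and $b \colon B_0 \to B_1$, the mapping \icat{}
  $\AR(\cX)(a,b)$ is the comma \icat{}
  \[ \cX(A_1,B_1) \times_{\cX(A_0,B_1)} \cX(A_0,B_1)^{[1]}
    \times_{\cX(A_0,B_1)} \cX(A_0,B_0) \]
  of triples $(u_0,u_1,\theta)$ with $u_i \colon A_i \to B_i$ and
  $\theta \colon u_1a \to bu_0$. Moreover:
  \begin{enumerate}[(i)]
  \item A 2-morphism of $\AR(\cX)$ is invertible if its images under $\ev_0$
    and $\ev_1$ are.
  \item A pair $\alpha_i \colon u_i \to u'_i$ lifts to a 2-morphism
    $(u_0,u_1,\theta) \to (u'_0,u'_1,\theta')$ if and only if
    $\theta' \circ \alpha_1a = b\alpha_0 \circ \theta$ in $[u_1a,bu'_0]$.
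  \item Identities have the form $(\id,\id,\id)$, and
    \[ (v_0,v_1,\kappa) \circ (u_0,u_1,\theta) \simeq
      (v_0u_0,\ v_1u_1,\ \kappa u_0 \circ v_1\theta). \]
  \end{enumerate}
\end{cor}
\begin{proof}
  Lemma~\ref{lem:square} with $K = [0]$ shows that the two \icats{} receive
  the same functors from $[l]$, naturally in $[l]$. Statements (i) and (ii)
  hold in any comma \icat{}. The formulas in (iii) hold in the universal
  cases, which are the strict 2-categories $C_1 \otimes C_0$ and
  $C_1 \otimes [2]$; they therefore hold naturally in the given data.
\end{proof}

\begin{remark}
  These statements are known: compare \cite[Corollary 3.17, Lemma 3.18]{Hau}
  and \cite[\S 2]{AGH}. We have proved them so that the argument for
  Theorem~\ref{thm:main} appears here in full.
\end{remark}

\section{Lax Morphisms of Adjunctions}\label{sec:adj}
We now find the right adjoints in $\AR(\cX)$, then those in
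$\FUN(\cY,\cX)_{\colax}$, and deduce Theorem~\ref{thm:main}.

\begin{notation}
  The strict 2-category $\fadj$ is freely generated by an adjunction between
  objects $-$ and $+$, with right adjoint $r \colon + \to -$. We set
  $\ADJ(\cX)_{\lax} := \FUN(\fadj,\cX)_{\lax}$, and likewise in the colax
  case.
\end{notation}

\begin{thm}[Riehl--Verity {\cite[\S\S 4.3--4.4]{RVadj}}]\label{thm:rv}
  For every \itcat{} $\cX$, evaluation at $r$ identifies $\Map(\fadj,\cX)$
  with the union of the components of $\Map(C_1,\cX)$ that consist of right
  adjoints.
\end{thm}

\begin{remark}\label{rmk:limit}
  Consequently, a morphism $u$ in a limit $\lim_s \cX_s$ is a right adjoint
  if its image in every $\cX_s$ is: the space of extensions of $u$ to $\fadj$
  is a limit of contractible spaces.
\end{remark}

\begin{lemma}\label{lem:arrow}
  A morphism $u = (u_0,u_1,\theta) \colon a \to b$ in $\AR(\cX)$ is a right
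  adjoint if and only if $u_0$ and $u_1$ are right adjoints and $\theta$ is
  invertible.
\end{lemma}
\begin{proof}
  Suppose we are given adjunctions $l_i \dashv u_i$ with units $\eta_i$ and
  counits $\epsilon_i$, and a morphism $l = (l_0,l_1,\psi) \colon b \to a$.
  Let
  \[ \bar\psi := u_1a\epsilon_0 \circ u_1\psi u_0 \circ \eta_1bu_0 \]
  be the image of $\psi$ under the mate bijection
  $[l_1b,al_0] \cong [bu_0,u_1a]$. By Corollary~\ref{cor:hom}(ii) and (iii),
  the conditions for $(\eta_0,\eta_1)$ to lift to a 2-morphism
  $\id_b \to ul$, and for $(\epsilon_0,\epsilon_1)$ to lift to a 2-morphism
  $lu \to \id_a$, are respectively
  \begin{align}
    \theta l_0 \circ u_1\psi \circ \eta_1b &= b\eta_0
      && \text{in } [b,bu_0l_0], \label{eq:unit}\\
    a\epsilon_0 \circ \psi u_0 \circ l_1\theta &= \epsilon_1a
      && \text{in } [l_1u_1a,a]. \label{eq:counit}
  \end{align}
  Apply to these the adjunction bijections
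  \begin{align*}
    [b,bu_0l_0] &\cong [bu_0,bu_0], &
      \chi &\mapsto bu_0\epsilon_0 \circ \chi u_0,\\
    [l_1u_1a,a] &\cong [u_1a,u_1a], &
      \chi &\mapsto u_1\chi \circ \eta_1u_1a.
  \end{align*}
  By the interchange law and the triangle identities in $\cX$,
  equation \eqref{eq:unit} becomes $\theta \circ \bar\psi = \id$ and
  \eqref{eq:counit} becomes $\bar\psi \circ \theta = \id$.

  If $l \dashv u$, take $l_i \dashv u_i$ to be the image of this adjunction
  under $\ev_i$. Both lifts exist, so $\theta$ is invertible. Conversely, if
  the $u_i$ are right adjoints and $\theta$ is invertible, choose $\psi$ with
  $\bar\psi = \theta^{-1}$. We obtain lifts $\eta \colon \id \to ul$ and
  $\epsilon \colon lu \to \id$. The composites $\epsilon l \circ l\eta$ and
  $u\epsilon \circ \eta u$ go to identities under both $\ev_i$, so they are
  invertible by Corollary~\ref{cor:hom}(i). Hence $l \dashv u$ by
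  Remark~\ref{rmk:zigzag}.
\end{proof}

The recognition theorem \cite[Theorem 4.6]{Hau} now follows with no further
calculation.

\begin{thm}\label{thm:recog}
  A morphism $\phi$ of $\FUN(\cY,\cX)_{\colax}$ is a right adjoint if and only
  if it is strong and all its components are right adjoints in $\cX$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:arrow}, the condition on $\phi$ is equivalent to:
  \begin{itemize}
  \item[$(*)$] for every $f \colon C_1 \to \cY$, the restriction $f^*\phi$ is
    a right adjoint in $\AR(\cX)$.
  \end{itemize}
  Right adjoints satisfy $(*)$, since functors preserve adjunctions. Call
  $\cY$ \emph{good} if the converse holds. As $(*)$ is preserved by
  restriction along any functor, retracts of good \itcats{} are good. So are
  colimits, by Remark~\ref{rmk:limit}, since $\FUN(-,\cX)_{\colax}$ takes
  colimits to limits. By Remark~\ref{rmk:facts}(iii) we need only show that
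  $C_2$ is good. The functor $C_2 \to C_1 \otimes C_1$ that picks out the
  2-morphism has a retraction, which collapses the two edges
  $\{i\} \otimes C_1$. It thus suffices to show that $C_1 \otimes C_1$ is
  good.

  Associativity of $\otimes$ gives
  \[ \FUN(C_1 \otimes C_1,\cX)_{\colax} \simeq \AR(\AR(\cX)). \]
  A morphism $\phi$ here is therefore a triple $(\phi_0,\phi_1,\theta)$ of two
  morphisms and a 2-morphism of $\AR(\cX)$. Its restriction to the edge
  $C_1 \otimes \{j\}$ is $\phi_j$, and its restriction to the edge
  $\{i\} \otimes C_1$ is $(\ev_i\phi_0,\ev_i\phi_1,\ev_i\theta)$. Assume
  $(*)$. The first pair of edges shows that $\phi_0$ and $\phi_1$ are right
  adjoints. The second pair shows, by Lemma~\ref{lem:arrow}, that
  $\ev_0\theta$ and $\ev_1\theta$ are invertible, so $\theta$ is invertible by
  Corollary~\ref{cor:hom}(i). Lemma~\ref{lem:arrow}, with $\AR(\cX)$ in place
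  of $\cX$, now says that $\phi$ is a right adjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Consider the functors
  \[ \ADJ(\cX)_{\lax} \xrightarrow{\ r^*\ } \FUN(C_1,\cX)_{\lax}
    \longleftarrow \FUN(C_1,\cX)_{\radj}, \]
  and apply $\Map(\cY,-)$. The middle term becomes the space
  $\Map(\cY \otimes C_1,\cX)$ of morphisms in $\FUN(\cY,\cX)_{\colax}$. The
  left-hand term becomes $\Map(\fadj,\FUN(\cY,\cX)_{\colax})$, which by
  Theorem~\ref{thm:rv} is the subspace of right adjoints. By
  Corollary~\ref{cor:strong}, the right-hand term becomes the subspace of
  strong transformations whose components are right adjoints. These subspaces
  coincide for every $\cY$ by Theorem~\ref{thm:recog}. The two functors are
  thus monomorphisms that define the same subobject of
  $\FUN(C_1,\cX)_{\lax}$.
\end{proof}

\begin{remark}
  Reversing 2-morphisms gives an equivalence
  $(\cY \otimes \cZ)^{\twop} \simeq \cZ^{\twop} \otimes \cY^{\twop}$, first on
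  $\Theta_2$ and then everywhere by colimits. The two theorems for
  $\cX^{\twop}$ therefore yield the dual statements of \cite{Hau}: the left
  adjoints in $\FUN(\cY,\cX)_{\lax}$ are the strong transformations with left
  adjoint components, and $\ADJ(\cX)_{\colax} \simeq \FUN(C_1,\cX)_{\ladj}$.
\end{remark}

\begin{remark}\label{rmk:credit}
  The reduction to cells, and the passage from Theorem~\ref{thm:recog} to
  Theorem~\ref{thm:main}, are taken from \cite{Hau}. The calculation in
  Lemma~\ref{lem:arrow} is that of Kelly's doctrinal adjunction \cite{Kel}.
  That cells are retracts of Gray cubes is the observation behind the density
  theorem of Campion and Maehara \cite{CM}; we need only its first non-trivial
  case. Closest in spirit to our argument is work of Masuda \cite{Mas} and
  Heine \cite{HeiAdj} on the compatibility of the Gray product of
  $(\infty,\infty)$-categories with adjoints, where cubes and adjoints in lax
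  arrow categories also appear. For criteria for adjoints in lax diagrams on a
  cell of any dimension, see Johnson-Freyd--Scheimbauer \cite{JFS} and
  Johnson-Freyd--Reutter \cite[\S 3.1]{JFR}. What we contribute is the short
  route from these ideas to Theorem~\ref{thm:main}, in which an adjoint is only
  ever constructed for one square.
\end{remark}

\section{Lax Morphisms of Monads}\label{sec:mnd}
To prove Theorem~\ref{thm:mnd} we replace a lax transformation by a span of
natural transformations, to which ordinary right Kan extension applies.

\begin{remark}\label{rmk:enriched}
  In this section we use some general enriched category theory for \itcats{};
  see \cite{Hin,AHM}. A functor $L \colon \cX \to \cY$ has a right adjoint if
  each $\cY(L(-),y)$ is representable. The Yoneda embedding is fully faithful,
  preserves weighted limits, and has a \emph{complete} target, meaning one with
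  all small weighted limits. If $\cX$ is complete, weighted limits in $\cX$
  commute with each other, are computed objectwise in $\FUN(\cY,\cX)$, and give
  right Kan extensions by the usual formula.
\end{remark}

\begin{defn}
  Let $i \colon \fmnd \to \fadj$ be the inclusion of the full subcategory on
  $-$, and put $\MND(\cX)_{\lax} := \FUN(\fmnd,\cX)_{\lax}$. We write $T_-$ for
  the underlying object of a monad $T \colon \fmnd \to \cX$. Let
  $W := \fadj(+,i(\cdot)) \colon \fmnd \to \CATI$. The category $W_-$ is that of
  non-empty finite ordinals and maps preserving the top element, and $r$ is its
  terminal object \cite[\S 3]{RVadj}.

  As in \cite{RVadj}, an \emph{Eilenberg--Moore object} $\Alg(T)$ is a
  $W$-weighted limit of $T$, and $U \colon \Alg(T) \to T_-$ is the projection at
  $r$. Thus for $\cX = \CATI$, $\Alg(T)$ is the \icat{} of natural
  transformations $W \to T$. An adjunction $B \colon \fadj \to \cX$ is
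  \emph{monadic} if it exhibits $B_+$ as $\Alg(i^*B)$.
\end{defn}

\begin{thm}[Riehl--Verity {\cite[\S 6]{RVadj}, \cite{RVlim}}]\label{thm:term}
  For a monad $T$ in $\CATI$, the functor $U$ is conservative. If $T_-$ has a
  terminal object, then so does $\Alg(T)$, and $U$ preserves and detects
  terminal objects.
\end{thm}

Until the proof of Theorem~\ref{thm:mnd} we assume that $\cX$ is complete.

\begin{defn}
  For $f \colon C \to D$ in $\cX$, let $\Gamma f := D^{[1]} \times_D C$ be the
  universal object with morphisms $p \colon \Gamma f \to C$ and
  $q \colon \Gamma f \to D$ and a 2-morphism $\lambda \colon q \to fp$. A
  \emph{comma span} is a span equivalent to some
  $C \leftarrow \Gamma f \to D$. The section $s \colon C \to \Gamma f$ that
  classifies $\id_f$ is right adjoint to $p$; the counit is invertible and the
  unit $\eta$ satisfies $q\eta \simeq \lambda$.
\end{defn}

\begin{lemma}\label{lem:span}
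  Let $\Lambda$ be the walking span. Then $\AR(\cX)$ is equivalent, over
  $\cX \times \cX$, to the full sub-\itcat{} of comma spans in
  $\FUN(\Lambda,\cX)$.
\end{lemma}
\begin{proof}
  We use twice that a functor between comma \icats{} over the same product is an
  equivalence if it is one on all fibres \cite[\S 2.4.7]{HTT}. Let
  $\delta \colon \cX \to \AR(\cX)$ be the functor $Z \mapsto \id_Z$ induced by
  $C_1 \to C_0$, and let $e_f := (p,q,\lambda) \colon \delta\Gamma f \to f$.
  Composition with $e_f$ gives a functor
  $\cX(Z,\Gamma f) \to \AR(\cX)(\delta Z,f)$ over $\cX(Z,C) \times \cX(Z,D)$. By
  Corollary~\ref{cor:hom} it is given on fibres by $h \mapsto \lambda h$, so it
  is an equivalence. Hence $\Gamma$ is right adjoint to $\delta$ with counit $e$,
  and $\ev_0e$ and $\ev_1e$ define a functor $\AR(\cX) \to \FUN(\Lambda,\cX)$
  that takes $f$ to its comma span.

  For $g \colon C' \to D'$, the adjunction identifies the effect of this functor
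  on mapping \icats{} with
  \[ \AR(\cX)(f,g) \xrightarrow{\ e_f^*\ } \AR(\cX)(\delta\Gamma f,g)
    \times_{\cX(\Gamma f,C') \times \cX(\Gamma f,D')}
    \bigl(\cX(C,C') \times \cX(D,D')\bigr). \]
  On the fibre over $(c,d)$ this is the map $\Map(df,gc) \to \Map(dq,gcp)$ given
  by $\theta \mapsto \theta p \circ d\lambda$. Since $f \simeq qs$ and
  $\lambda \simeq q\eta$, it is the equivalence coming from the adjunction
  $s^* \dashv p^*$.
\end{proof}

\begin{lemma}\label{lem:algadj}
  Let $p \colon M \to C$ be a morphism in $\FUN(\fmnd,\cX)$. If $p_-$ has a right
  adjoint with invertible counit, then so does $\Alg(p)$.
\end{lemma}
\begin{proof}
  First let $\cX = \CATI$. For an object $c \colon W \to C$ of $\Alg(C)$, form
  the comma object $N := M \times_C C^{[1]} \times_C W$ in $\FUN(\fmnd,\CATI)$.
  The \icat{} $N_-$ of triples $(m,w,pm \to cw)$ has a terminal object, given by
  $w = r$ and the counit at $cr = Uc$. By Theorem~\ref{thm:term} it lifts to a
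  terminal object of $\Alg(N)$, which is the \icat{} of triples
  \[ \bigl(m \in \Alg(M),\ w \in \Alg(W),\ \Alg(p)(m) \to c \circ w\bigr). \]
  The component $w$ of this lift and $\id_W$ both lie over $r$, so both are
  terminal in $\Alg(W)$. The lift therefore belongs to the full subcategory of
  triples with $w$ terminal, and this is equivalent to the comma \icat{}
  $\Alg(p) \downarrow c$. So $\Alg(p) \downarrow c$ has a terminal object,
  preserved by the functor to $p_- \downarrow Uc$. This functor is conservative,
  so it also detects terminal objects.

  For general $\cX$, apply this to the morphisms $\cX(Z,p)$. Taking
  $Z = \Alg(C)$ and $c = \id$ gives a terminal pair
  $(s,\epsilon \colon \Alg(p)s \to \id)$. It lies over the counit of $p_-$
  whiskered with $U$, so $\epsilon$ is invertible. For any
  $h \colon Z \to \Alg(C)$, the pair $(sh,\epsilon h)$ lies over the counit
  whiskered with $Uh$, and so is again terminal. This says that $\epsilon$ is the
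  counit of an adjunction.
\end{proof}

\begin{lemma}\label{lem:algspan}
  Let $C \leftarrow M \to D$ be a span in $\Fun(\fmnd,\cX)$ whose underlying span
  is a comma span. Then $\Alg(C) \leftarrow \Alg(M) \to \Alg(D)$ is a comma span.
\end{lemma}
\begin{proof}
  We claim that a span $X \xleftarrow{p} E \xrightarrow{q} Y$ in $\cX$ is a comma
  span if and only if
  \begin{enumerate}[(a)]
  \item $p$ has a right adjoint $s$ with invertible counit, and
  \item the map $V := E^{[1]} \times_{X^{[1]}} X \to Y^{[1]} \times_Y E$, which
    sends an arrow $m \to m'$ inverted by $p$ to $(qm \to qm',m')$, is an
    equivalence.
  \end{enumerate}
  For $E = \Gamma f$ we have noted (a), and both sides of (b) are
  $Y^{[2]} \times_Y X$. Conversely, pulling (b) back along $s$ in the variable
  $m'$ gives $V \times_E X \simeq \Gamma(qs)$. Representably, an arrow
  $m \to sx$ inverted by $p$ corresponds under (a) to an equivalence
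  $pm \simeq x$. Hence the source map $V \times_E X \to E$ is an equivalence, and
  $E \simeq \Gamma(qs)$ over $X \times Y$.

  Condition (a) passes from the underlying span to algebras by
  Lemma~\ref{lem:algadj}. So does (b): the map in question is an equivalence in
  $\FUN(\fmnd,\cX)$ because it is one on underlying objects, and $\Alg$ preserves
  pullbacks and cotensors.
\end{proof}

\begin{notation}
  For $F,G \colon \cY \to \cX$, let $\Lift(F,G)$ be the fibre of
  $\Fun(\cY,\AR(\cX)) \to \Fun(\cY,\cX \times \cX)$ at $(F,G)$. By
  Lemma~\ref{lem:span} it is the full subcategory of
  $\Fun(\cY,\cX)_{/F \times G}$ on the spans that are objectwise comma spans.
\end{notation}

\begin{lemma}\label{lem:lift}
  There is an equivalence, compatible with restriction in $\cY$,
  \[ \Map\bigl([1],\FUN(\cY,\cX)_{\lax}(F,G)\bigr) \simeq
    \Map([1],\Lift(F,G)). \]
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:square}, the left-hand side is the space of functors
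  $C_1 \otimes C_1 \to \FUN(\cY,\cX)_{\lax}$ whose edges $\{0\} \otimes C_1$ and
  $\{1\} \otimes C_1$ are identified with $\id_F$ and $\id_G$. By associativity
  this is the space of lifts to $\AR(\cX)$ of
  \[ C_1 \otimes \cY \to \cY \xrightarrow{(F,G)} \cX \times \cX. \]
  Every such lift is strong by Corollary~\ref{cor:hom}(i), so
  Corollary~\ref{cor:strong} lets us replace $C_1 \otimes \cY$ by
  $C_1 \times \cY$. This gives the right-hand side.
\end{proof}

\begin{propn}\label{propn:monadic}
  If $A$ and $B$ are adjunctions in $\cX$ and $B$ is monadic, then
  \[ i^* \colon \ADJ(\cX)_{\lax}(A,B) \to \MND(\cX)_{\lax}(i^*A,i^*B) \]
  is an equivalence.
\end{propn}
\begin{proof}
  Since $\Map([1],-)$ detects equivalences of \icats{}, Lemma~\ref{lem:lift}
  reduces us to the functor $i^* \colon \Lift(A,B) \to \Lift(i^*A,i^*B)$. We show
  that it has a fully faithful right adjoint and is conservative.

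  Put $P := A \times B$. The right Kan extension $i_*$ satisfies
  $i^*i_*N \simeq N$ and $(i_*N)_+ \simeq \Alg(N)$. Hence
  $i^* \colon \Fun(\fadj,\cX)_{/P} \to \Fun(\fmnd,\cX)_{/i^*P}$ has the right
  adjoint $RN := i_*N \times_{i_*i^*P} P$, with invertible counit. If $N_-$ is a
  comma span, then Lemma~\ref{lem:algspan} gives $\Alg(N) \simeq \Gamma g$ for
  some $g \colon \Alg(i^*A) \to \Alg(i^*B) \simeq B_+$. Then
  $(RN)_+ \simeq \Gamma(gk)$, where $k \colon A_+ \to \Alg(i^*A)$ is the
  comparison map. Thus $R$ restricts to the required right adjoint.

  Now let $\nu \colon m \to m'$ be a morphism in $\Lift(A,B)$, viewed as a natural
  transformation of functors $\fadj \to \AR(\cX)$, such that $\nu_-$ is
  invertible. Write $\nu_+ = (\id,\id,\theta)$ and $m'(r) = (A(r),B(r),\kappa)$.
  Both $m'(r)$ and $m'(r)\nu_+ \simeq \nu_-m(r)$ are right adjoints in
  $\AR(\cX)$. By Lemma~\ref{lem:arrow}, $\kappa$ and $\kappa \circ B(r)\theta$ are
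  invertible, and so is $B(r)\theta$. Since $B(r) \simeq U$ is representably
  conservative, $\theta$ is invertible. Hence $\nu_+$, and with it $\nu$, is an
  equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mnd}]
  Let $\cX \to \cV$ be the Yoneda embedding. Every object of $\cZ \otimes \cY$
  comes from a pair of objects of $\cZ$ and $\cY$, since this holds for cells and
  is stable under colimits. It follows that $\FUN(\cY,\cX)_{\lax}$ is the full
  sub-\itcat{} of $\FUN(\cY,\cV)_{\lax}$ on the functors with values in $\cX$.
  The embedding preserves monadic adjunctions, so
  Proposition~\ref{propn:monadic} holds for $\cX$ too.

  For a monad $T$ in $\cX$, the adjunction $i_*T$ in $\cV$ has values $T_-$ and
  $\Alg(T)$, so it is a monadic adjunction in $\cX$. By the proposition, the
  equivalence $i^*i_*T \simeq T$ exhibits $i_*T$ as representing
  $\MND(\cX)_{\lax}(i^*(-),T)$. Therefore $i^*$ has a right adjoint with
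  invertible counit, and the image of this right adjoint consists of the monadic
  adjunctions.
\end{proof}

\begin{remark}
  The hypothesis of Theorem~\ref{thm:mnd} holds for $\CATI$. It also holds for the
  \itcat{} presented by any $\infty$-cosmos, because the weight $W$ is
  projectively cofibrant \cite[\S 6]{RVadj}. So all the cases treated in
  \cite{Hau} are covered.
\end{remark}

\begin{remark}
  For 2-categories, the description of morphisms by comma spans goes back to
  Street \cite{StrFib}, and Bourke \cite{Bou} combines spans of strict morphisms
  with doctrinal adjunction to study lax morphisms. The strategy of this section
  adapts those ideas. For monads on a fixed object of an \itcat{}, comparisons
  with monadic right adjoints are proved by Heine \cite{HeiMnd} and Stockall
  \cite{Sto}.
\end{remark}

\end{document}
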